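\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}

\title[Complete Monotonicity via Sums of Squares]{Complete Monotonicity for Elementary Symmetric Polynomials via Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozhasov, Micha\l ek and Sturmfels proved that all sufficiently negative powers of an elementary symmetric polynomial are completely monotone. We derive their theorem from one sum of squares identity and the gamma integral. The proof is valid on the whole hyperbolicity cone. It gives the Riesz measure in closed form, as the push-forward of a product measure. We also include a short proof that small negative powers are not completely monotone.
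\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A smooth function $f$ on an open convex cone $C\subset\R^n$ is called \emph{completely monotone} when its directional derivatives alternate in sign:
\[
(-1)^k D_{v_1}\cdots D_{v_k}f(x)\,\geq\,0\qquad\text{for all } k\geq 0 \text{ and all } x,v_1,\ldots,v_k\in C.
\]
All these inequalities follow from a single formula
\begin{equation}\label{eq:cert}
f(x)\,=\,\int_Z e^{-\langle y(z),x\rangle}\,d\nu(z)\qquad\text{for all } x\in C,
\end{equation}
where $\nu$ is a nonnegative measure on a space $Z$, and $y$ is a measurable map from $Z$ to the dual cone $C^*$. Indeed, a Laplace integral that converges on an open set can be differentiated there under the integral sign, and each operator $-D_v$ brings down a factor $\langle y(z),v\rangle\geq 0$. The push-forward of $\nu$ under $y$ is the \emph{Riesz measure} of $f$.

This note concerns the negative powers of the elementary symmetric polynomials
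\[
E_{m,n}(x)\,=\sum_{1\leq i_1<\cdots<i_m\leq n}x_{i_1}\cdots x_{i_m},\qquad 1\leq m\leq n.
\]
For $m\geq 2$ and $\alpha>0$, Scott and Sokal \cite[Conjecture 1.11]{SS} predicted that $E_{m,n}^{-\alpha}$ is completely monotone on $\R^n_{>0}$ exactly when $\alpha\geq (n-m)/2$. The main theorem of Kozhasov, Micha\l ek and Sturmfels \cite[Theorem 6.4]{KMS} states that \emph{$E_{m,n}^{-\alpha}$ is completely monotone for all sufficiently large real $\alpha$}. We prove this theorem by writing down $y$ and $\nu$ and checking \eqref{eq:cert}.

We know of two earlier proofs. The one in \cite{KMS} is an induction on $m$. It rests on the theorem of Scott and Sokal for $E_{2,n}$, on the Bernstein--Hausdorff--Widder--Choquet theorem, and on two lemmas that transfer complete monotonicity between auxiliary functions. Each step takes a convolution of Riesz kernels that are themselves given by integrals. Recently, Wei \cite{Wei} proved the statement for all hyperbolic polynomials and all $\alpha\geq 4096n^2$, settling \cite[Conjecture 3.5]{MSUZ}. That proof starts from G{\aa}rding's complex inversion formula, moves the contour to a saddle point, and compares the resulting oscillatory integral with a Gaussian. The argument below needs no base case, no representation or inversion theorem, and no estimate. It shares with \cite{KMS} the elementary recursion \eqref{eq:ML}, which goes back to Marcus and Lopes \cite{ML} and which we derive on the spot.

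Section \ref{sec2} contains the algebra. We write $E_{m,n}$ as a monomial in certain rational functions, and we write $\langle y(z),x\rangle$ as a sum of squares whose weights are these same functions. In Section \ref{sec3} we integrate, one square at a time. This gives Theorem \ref{thm:main}, whose proof uses no result from the literature. Section \ref{sec4} is independent of the rest. It reproves \cite[Theorem 6.6]{KMS}, the necessity of the condition $\alpha\geq(n-m)/2$. We do not settle whether that condition is sufficient.

\section{Sums of Squares}\label{sec2}

Fix $1\leq m\leq n$. Let $C$ be any open convex cone that contains $\R^n_{>0}$ and on which $E_{m,n}$ is positive. The smallest choice is the orthant, and the largest is the hyperbolicity cone of $E_{m,n}$.

Throughout, $S$ is a subset of $\{1,\ldots,n\}$ with $|S|\leq m$. Let $A_S$ and $B_S$ be the elementary symmetric polynomials of degrees $m+1-|S|$ and $m-|S|$ in the variables $x_i$ with $i\notin S$. Thus $B_\emptyset=E_{m,n}$, and $B_S=1$ for $|S|=m$. An \emph{edge} is a pair $(S,i)$ with $|S|<m$ and $i\notin S$. It leads from $S$ to $S\cup i$, and its \emph{level} is $|S|$. The number of edges of level $k$ is
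\[
N_k\,=\,(n-k)\binom{n}{k},\qquad k=0,1,\ldots,m-1.
\]

Each $B_S$ is positive on $C$. This is clear for the orthant. In general, suppose that $B_S>0$ on $C$ and that $(S,i)$ is an edge. Increasing $x_i$ keeps us inside $C$, so the coefficient $B_{S\cup i}$ of $x_i$ in $B_S$ is nonnegative on $C$. This nonzero polynomial is multiaffine, hence harmonic, and so it is positive on $C$ by the minimum principle.

We may therefore give each edge the positive \emph{weight}
\[
w_{S,i}\,=\,B_S/B_{S\cup i}.
\]
Our polynomial is a monomial in these weights, and every weight occurs.

\begin{lem}\label{lem:monomial}
On the cone $C$ we have $\,E_{m,n}=\prod_{(S,i)}w_{S,i}^{1/N_{|S|}}$, where the product is over all edges.
\end{lem}

\begin{proof}
Let $G_k$ be the geometric mean of the $B_S$ with $|S|=k$. Every $k$-set has $n-k$ outgoing edges and every $(k+1)$-set has $k+1$ incoming edges. Hence level $k$ contributes $G_k/G_{k+1}$, and the product telescopes to $G_0/G_m=E_{m,n}$.
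\end{proof}

We next define the map $y$. Attach a complex variable $z_{S,i}$ to each edge, and set
\begin{equation}\label{eq:y}
\begin{aligned}
t_S\,&=\,\biggl(\frac{1}{m+1-|S|}\sum_{i\in S}|z_{S\setminus i,\,i}|^2\biggr)^{\!1/2},\\[4pt]
y_i(z)\,&=\sum_{S\not\ni i,\ |S|<m}|z_{S,i}-t_S|^2\ +\sum_{S\not\ni i,\ |S|=m}t_S^2 .
\end{aligned}
\end{equation}
The real number $t_S$ depends only on the edges that lead into $S$. In particular, $t_\emptyset=0$. The vector $y(z)=(y_1(z),\ldots,y_n(z))$ does not depend on $x$.

\begin{lem}\label{lem:sos}
For all $x\in C$ and all $z$ we have
\begin{equation}\label{eq:sos}
\langle y(z),x\rangle\,=\,\sum_{(S,i)}w_{S,i}\,\Bigl|\,z_{S,i}-\frac{x_i\,t_S}{w_{S,i}}\Bigr|^2 .
\end{equation}
In particular, $y(z)$ lies in the dual cone $C^*$.
\end{lem}

\begin{proof}
Put $r_S=A_S/B_S$. From $B_S=x_iB_{S\cup i}+A_{S\cup i}$ we get $w_{S,i}=x_i+r_{S\cup i}$. For $|S|<m$, Euler's identity reads $(m+1-|S|)A_S=\sum_{i\notin S}x_iA_{S\cup i}$. Division by $B_S$ turns this into
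\begin{equation}\label{eq:ML}
(m+1-|S|)\,r_S\,=\,\sum_{i\notin S}\frac{x_i\,r_{S\cup i}}{w_{S,i}}.
\end{equation}
Expanding the squares and using $w_{S,i}=x_i+r_{S\cup i}$, we find
\begin{equation}\label{eq:edge}
w_{S,i}\,\Bigl|\,z_{S,i}-\frac{x_i\,t_S}{w_{S,i}}\Bigr|^2\,=\,x_i\,|z_{S,i}-t_S|^2\,+\,r_{S\cup i}\,|z_{S,i}|^2\,-\,\frac{x_i\,r_{S\cup i}}{w_{S,i}}\,t_S^2 .
\end{equation}
Now sum over all edges. On the right, group the second terms by the set where the edge ends, using \eqref{eq:y}. Group the third terms by the set where it starts, using \eqref{eq:ML}. Together they give
\[
\sum_{|S|\leq m}(m+1-|S|)\,r_S\,t_S^2\ -\sum_{|S|<m}(m+1-|S|)\,r_S\,t_S^2\ =\sum_{|S|=m}r_S\,t_S^2 .
\]
For $|S|=m$ we have $r_S=\sum_{i\notin S}x_i$. Adding the first terms, we obtain $\sum_i x_i\,y_i(z)$.
\end{proof}

\begin{exmp}[$m=2$, $n=3$]
The nine edges fall into three groups. One group has the variables $a=z_{\emptyset,1}$, $b=z_{\{1\},2}$ and $c=z_{\{1\},3}$. With $t=|a|/\sqrt2$ and $\ell=x_2+x_3$, its share of \eqref{eq:sos} is the identity
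\begin{multline*}
x_1|a|^2+x_2\bigl(|b-t|^2+|c|^2\bigr)+x_3\bigl(|c-t|^2+|b|^2\bigr)\\
=\ \frac{x_1x_2+x_1x_3+x_2x_3}{\ell}\,|a|^2+\ell\,\Bigl|b-\frac{x_2t}{\ell}\Bigr|^2+\ell\,\Bigl|c-\frac{x_3t}{\ell}\Bigr|^2 .
\end{multline*}
In Lemma \ref{lem:monomial} these three weights have the exponents $\frac13,\frac16,\frac16$, so $\ell$ cancels.
\end{exmp}

\section{The Riesz Measure}\label{sec3}

Let $\HH=\{u+\sqrt{-1}\,v: v>0\}\subset\C$ be the upper half-plane. For $s>1/2$ we equip it with the nonnegative measure
\[
d\nu_s\,=\,\frac{2\,v^{2s-2}}{\sqrt{\pi}\;\Gamma(s-\frac12)}\,du\,dv .
\]
For $w>0$, the gamma integral gives $\int_\R e^{-wu^2}du=\sqrt{\pi/w}$ and $\int_0^\infty 2v^{2s-2}e^{-wv^2}dv=\Gamma(s-\frac12)\,w^{1/2-s}$. Since $\nu_s$ is invariant under real translations, it follows that
\begin{equation}\label{eq:gauss}
\int_\HH e^{-w|z-c|^2}\,d\nu_s(z)\,=\,w^{-s}\qquad\text{for all } w>0 \text{ and } c\in\R .
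\end{equation}
Let $Z$ be the product of copies of $\HH$, one for each edge. Here is our explicit form of \cite[Theorem 6.4]{KMS}.

\begin{thm}\label{thm:main}
Let $1\leq m\leq n$, and let $\alpha>\frac12\max(N_0,\ldots,N_{m-1})$ be a real number. With $y(z)$ as in \eqref{eq:y}, we have
\begin{equation}\label{eq:main}
E_{m,n}(x)^{-\alpha}\,=\,\int_Z e^{-\langle y(z),x\rangle}\prod_{(S,i)}d\nu_{\alpha/N_{|S|}}(z_{S,i})\qquad\text{for all } x\in C.
\end{equation}
Hence $E_{m,n}^{-\alpha}$ is completely monotone on $\R^n_{>0}$ and on the hyperbolicity cone of $E_{m,n}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:sos}, the integrand is a product with one factor of the form $e^{-w|z-c|^2}$ for each edge. For an edge $(S,i)$ of level $k$, the center $c=x_it_S/w_{S,i}$ is real and involves only variables of level $k-1$. By Tonelli's theorem, we may integrate over the levels in the order $m-1,\ldots,1,0$. When its turn comes, the variable $z_{S,i}$ occurs only in its own factor. By \eqref{eq:gauss}, that factor integrates to $w_{S,i}^{-\alpha/N_{|S|}}$, whatever the center is. The product of these numbers is $E_{m,n}(x)^{-\alpha}$, by Lemma \ref{lem:monomial}. Since $y(z)\in C^*$, this is a certificate of the form \eqref{eq:cert}.
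\end{proof}

The Laplace transform is injective. So, for these $\alpha$, whenever G{\aa}rding's formula \cite[Theorem 4.8]{KMS} yields a kernel for $E_{m,n}^{-\alpha}$, that kernel is the density of the push-forward measure in \eqref{eq:main}, and it is nonnegative.

\begin{exmp}[$m=3$, $n=5$]\label{ex:35}
This is the case treated in \cite[Example 6.5]{KMS}. There are $5$ variables $z_i$ of level zero, $20$ variables $z_{i,j}$ of level one, and $30$ variables $z_{ij,k}$ of level two. We have
\[
t_i^2=\tfrac13|z_i|^2,\qquad t_{ij}^2=\tfrac12\bigl(|z_{i,j}|^2+|z_{j,i}|^2\bigr),\qquad t_{ijk}^2=|z_{ij,k}|^2+|z_{ik,j}|^2+|z_{jk,i}|^2 .
\]
With summation indices in $\{2,3,4,5\}$, the first coordinate of $y$ is
\[
y_1\,=\,|z_1|^2+\sum_i|z_{i,1}-t_i|^2+\sum_{i<j}|z_{ij,1}-t_{ij}|^2+\sum_{i<j<k}t_{ijk}^2 ,
\]
and the others follow by symmetry. For $\alpha>15$, the Riesz measure of $E_{3,5}^{-\alpha}$ is the push-forward under $y$ of $\,\nu_{\alpha/5}^{\otimes 5}\otimes\nu_{\alpha/20}^{\otimes 20}\otimes\nu_{\alpha/30}^{\otimes 30}$.
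\end{exmp}

\begin{rem}
Giving up the symmetry lowers the threshold. Let $m\geq2$. Keep the edge $(\emptyset,n)$ and the edges $(S,i)$ with $n\in S$, and set all other $z_{S,i}$ to zero. Then $t_S=0$ for $n\notin S$, so the discarded edges contribute nothing to \eqref{eq:sos}. There remain $k\binom{n-1}{k}$ edges of level $k\geq1$. Lemma \ref{lem:monomial} holds for the remaining edges, with geometric means over the sets containing $n$. The same proof therefore works for
\[
\alpha\,>\,\frac12\max_{1\leq k<m}k\binom{n-1}{k}.
\]
In Example \ref{ex:35} this means $\alpha>6$. For $2\leq m<n$, the induction in \cite{KMS} leads to the threshold $\frac{n-m}{2}\cdot\frac{(n-1)!}{(n-m+1)!}$. Ours is slightly larger for $m=2,3$ and no larger for $m\geq4$. When $m$ and $n$ are large, both are far above the bound of Wei \cite{Wei}.
\end{rem}

\begin{rem}
The ingredients of the proof have a history. The recursion \eqref{eq:ML} is the one behind the concavity theorem in \cite{ML}. Br\"and\'en \cite{Bra} read it as a series-parallel network, an idea also present in \cite[Section 9.1]{COSW}, and obtained a determinant that equals $E_{m,n}$ times extra factors. Combining \eqref{eq:edge} with \eqref{eq:gauss} is the Gaussian form of the series connection studied in \cite{SS}. It is the two-point case of the star kernel used by Salazar \cite[Section 3]{Sal}. Giving each weight its own exponent is modeled on Gindikin's generalized power functions \cite{Gin}; see \cite[Theorem 2]{GIM} for path graphs, where the condition $s>1/2$ also appears. What we add is the pair of Lemmas \ref{lem:monomial} and \ref{lem:sos}. The exponents $1/N_k$ remove all extra factors, and the centers built from $t_S$ remove all nonlinear terms, in a single formula.
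\end{rem}

\section{Small Exponents}\label{sec4}

We close with the second main result of \cite{KMS}. The reduction to $m=2$ is theirs. For that case they cite \cite[Corollary 1.10]{SS}, and the bound is also the quadratic case of the dimension inequality in \cite[Theorem 1.2]{Wei}. We obtain it from the Cauchy--Schwarz inequality, in the spirit of Shanbhag's moment argument for Wishart distributions \cite{Sha}. Here, and only here, we use the Bernstein--Hausdorff--Widder--Choquet theorem \cite[Theorem 2.2]{SS}: every completely monotone function on $\R^N_{>0}$ equals $\int e^{-\langle y,x\rangle}d\mu(y)$ for some nonnegative measure $\mu$ on $\R^N_{\geq0}$.

\begin{thm}[Theorem 6.6 in \cite{KMS}]\label{thm:nec}
Suppose that $2\leq m<n$ and $\alpha\neq0$, and that $E_{m,n}^{-\alpha}$ is completely monotone on $\R^n_{>0}$. Then $\alpha\geq(n-m)/2$.
\end{thm}

\begin{proof}
The sign of the first derivatives shows that $\alpha>0$. Put $N=n-m+2$ and $p=E_{2,N}$. As $\lambda\to\infty$, the polynomial $\lambda^{2-m}E_{m,n}(x_1,\ldots,x_N,\lambda,\ldots,\lambda)$ tends to $p$ coefficientwise. Its $(-\alpha)$-th power thus tends to $f=p^{-\alpha}$ with all derivatives. Hence $f$ is completely monotone on $\R^N_{>0}$, with a representing measure $\mu$.

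Let $D=\sum_i\partial_i$ and $\Box=\frac{1}{N-1}D^2-\sum_i\partial_i^2$. Under the integral sign, $D^2$ and $\Box$ act as multiplication by real quadratic forms in $y$. The Cauchy--Schwarz inequality for the measure $e^{-\langle y,x\rangle}d\mu(y)$ gives
\begin{equation}\label{eq:CS}
(D^2\Box f)^2\,\leq\,(D^4f)\,(\Box^2f).
\end{equation}
From $\partial_ip=E_{1,N}-x_i$ we get $\Box p=N$ and $\frac1{N-1}(Dp)^2-\sum_i(\partial_ip)^2=2p$. Consequently $\Box p^{-\beta}=\beta(2\beta+2-N)\,p^{-\beta-1}$ for all $\beta$. Set $\gamma=2\alpha+2-N=2\alpha-(n-m)$. At the point $(1,\ldots,1)$, the powers of $D$ are computed by homogeneity, and we find
\begin{align*}
D^2\Box f&\,=\,\alpha\gamma\,(2\alpha+2)(2\alpha+3)\,p^{-\alpha-1},\\
D^4f&\,=\,2\alpha(2\alpha+1)(2\alpha+2)(2\alpha+3)\,p^{-\alpha},\\
\Box^2f&\,=\,\alpha(\alpha+1)\,\gamma(\gamma+2)\,p^{-\alpha-2}.
\end{align*}
After cancelling positive factors, \eqref{eq:CS} becomes $(2\alpha+3)\gamma^2\leq(2\alpha+1)\gamma(\gamma+2)$. This says that $\gamma^2\leq(2\alpha+1)\gamma$, and so $\gamma\geq0$.
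\end{proof}

\end{document}
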